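\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{IntroThm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Df}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\bl}{\bullet}
\newcommand{\eps}{\epsilon}
\newcommand{\ove}{\overline}
\newcommand{\nsym}{\mathrm{NSym}}
\newcommand{\qsym}{\mathrm{QSym}}
\newcommand{\BB}{Bia\l ynicki-Birula }
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\pr}{pr}

\title{Toric Richardson varieties and quasisymmetric functions via order polytopes}
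\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonzales, Le and Lowen proved that the cohomology ring of an indecomposable toric Richardson variety in the Grassmannian is a truncation of the ring of quasisymmetric functions, with the fundamental basis dual to an affine paving. We give a short proof of this theorem and of its homological form, over the integers and in every characteristic. The class of a face of the moment polytope is computed by its indicator function, and the ring structure is read off from products of projective spaces. The same coordinates show that the direct limit of these varieties is homotopy equivalent to a topological group. This recovers its Hopf algebra structure and proves the conjecture of Gonzales, Le and Lowen that the limit is equivalent to $\Omega\Sigma\C\Pb^\infty$.
\end{abstract}

\maketitle
\tableofcontents

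\section{Introduction}

\subsection{Motivation}
The cohomology of a Schubert variety in the Grassmannian is a quotient of the ring of symmetric functions, and the Schur functions are dual to the Schubert cells. Gonzales, Le and Lowen \cite{GLL26} found varieties that play the same role for the ring $\qsym$ of quasisymmetric functions and its fundamental basis. These are the Richardson varieties whose skew shape is a \textbf{ribbon}, that is, has no $2\times2$ square.

The moment polytope of such a variety is an order polytope, cut out of a cube by inequalities between consecutive coordinates. The purpose of this paper is to show that in these coordinates the main results of \cite{GLL26} have short and direct proofs.

\subsection{Summary of main results}
Connected ribbons with $d$ boxes correspond to binary words $s$ of length $d-1$. Let $X_s$ be the associated Richardson variety, $F_s\in\qsym$ the fundamental quasisymmetric function, and $R_s$ the ribbon function in the dual Hopf algebra $\nsym$. Write $t\le s$ if $t$ is a subword of $s$, not necessarily contiguous. The empty ribbon is indexed by an extra symbol $\eps$, with $F_\eps=R_\eps=1$ and $\eps\le s$ for all $s$.

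Varieties are defined over an arbitrary algebraically closed field $\Bbbk$. Statements about singular (co)homology refer to $\Bbbk=\C$, with integer coefficients and with degrees halved. The following are Theorems 1--3 of \cite{GLL26}.

\begin{IntroThm}\label{thm:paving}
Every toric Richardson variety in a Grassmannian has a \BB decomposition which is a torus-invariant affine paving. The cells of $X_s$ are indexed by the words $t\le s$.
\end{IntroThm}

Each torus-invariant subvariety $V(F)$ of $X_s$ has an associated ribbon $\ove F$, possibly disconnected (Lemma~\ref{lm:faces}). For the closure of the cell indexed by $t$, it is $t$.

\begin{IntroThm}\label{thm:homology}
The cycle class map and the assignment $[V(F)]\mapsto R_{\ove F}$ give isomorphisms of graded groups
\[
H_\bl(X_s)\cong A_\bl(X_s)\cong\Span_\Z\{R_t\mid t\le s\}\subset\nsym .
\]
A class in $A_\bl(X_s)$ is effective if and only if its image is a nonnegative combination of the $R_t$.
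\end{IntroThm}

\begin{IntroThm}\label{thm:cohomology}
The dual maps are isomorphisms of graded rings
\[
H^\bl(X_s)\cong A^\bl(X_s)\cong \qsym/(F_u\mid u\not\le s).
\]
They identify $\{F_t\mid t\le s\}$ with the basis dual to the cell closures.
\end{IntroThm}

These three theorems are proved by the end of Section~\ref{sec:cohomology}. Section~\ref{sec:infinite} treats the direct limit $Q_\infty$ of the varieties $X_s$.

\begin{IntroThm}\label{thm:infinite}
The space $Q_\infty$ is an $H$-group, with $H_\bl(Q_\infty)\cong\nsym$ and $H^\bl(Q_\infty)\cong\qsym$ as graded Hopf algebras. It is equivalent to $\Omega\Sigma\C\Pb^\infty$ as an $H$-group.
\end{IntroThm}

With ``weak $H$-group'' in place of ``$H$-group'', the first sentence is \cite[Theorem 4]{GLL26} and the second is the conjecture stated in \cite[\S1.4]{GLL26}.

\subsection{Relation to the literature}
The only earlier proof of Theorems~\ref{thm:paving}--\ref{thm:cohomology} that we know is the one in \cite{GLL26}. It describes faces through a category of matroids, words and diagrams, and it constructs and labels the paving by induction on chimney polytopes. It computes the class of a face by moving it to a leftmost position through a sequence of $\mathbb A^1$-homotopies. It obtains the cup product by matching the fan displacement rule of \cite{FS97} with the coproduct formula for ribbon functions. None of these steps is needed here, and no result of \cite{GLL26} is assumed. Our paving is nevertheless the same as theirs, and the labeling of its cells by rightmost occurrences of subwords is their idea. We do not reprove their auxiliary results on $\mathbb A^1$-homotopies or discuss their applications to face numbers.

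Several other ingredients have precedents. The identification of the moment polytopes with order polytopes of fences is due to Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in \cite[Theorem 4.7]{KMR18}, and Lemma~\ref{lm:faces} is a case of the description of faces of order polytopes in \cite{Sta86}. Affine pavings of singular toric varieties are obtained from linear functionals in \cite{LMPS20}. Menous, Novelli and Thibon \cite{MNT13} realize combinatorial Hopf algebras by indicator functions of polyhedra.

Baker and Richter \cite{BR08} identified $\qsym$ with the cohomology of $\Omega\Sigma\C\Pb^\infty$, and Bergeron, Gagnon, Spink and Tewari \cite{BGST26} realized a different truncation of $\qsym$ on a reducible toric complex. The group in Section~\ref{sec:infinite} is a topological form of Carlsson's construction \cite{Car84}, which is known to model spaces of the form $\Omega\Sigma BK$; see \cite{GW13} and \cite[\S4]{Mos22}. What we add is the map from $X_s$ to this group.

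\subsection{Summary of proof strategy}
The proof of Theorems~\ref{thm:paving}--\ref{thm:cohomology} rests on three observations.
\begin{enumerate}
\item Two vertices of a face which agree in one coordinate can be spliced there to give another vertex of that face. This determines the \BB cells of a lexicographic functional (Section~\ref{sec:paving}).
\item A general line parallel to a coordinate axis enters a polytope as often as it leaves. This says that sending a face to its indicator function respects rational equivalence (Section~\ref{sec:relations}).
\item The classes of products of projective spaces span $\nsym$. Hence the diagonal only has to be computed for these varieties, where it is classical (Section~\ref{sec:cohomology}).
\end{enumerate}

\section{Preliminaries}

\subsection{Toric varieties}\label{sec:toric}
We follow \cite{Ful93}. A full-dimensional lattice polytope $P\subset\R^d$ defines a normal projective toric variety $X_P$. Each nonempty face $F$ gives an orbit $O_F$, whose closure $V(F)=\bigsqcup_{E\subseteq F}O_E$ is the toric variety of $F$. For a vertex $p$ of $F$, the union $\bigsqcup_{p\in E\subseteq F}O_E$ is the affine chart of $V(F)$ at $p$. It is an affine space if $F$ is \textbf{smooth at $p$}, meaning that its tangent cone at $p$ is spanned by part of a lattice basis.

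Let $v$ be an integral linear functional which is nonconstant on every edge of $P$, viewed as a cocharacter. As $\tau\to\infty$, the element $v(\tau)$ moves every point of $O_E$ to the fixed point given by the vertex of $E$ that maximizes $v$. So the \textbf{\BB cell} of a vertex $p$ is the union of the $O_E$ over the faces $E$ on which $v$ is maximized at $p$. If the cells are listed in order of increasing $v(p)$, each initial union is closed. They therefore form an \textbf{affine paving} as soon as each is an affine space.

\subsection{Chow homology and cohomology}
We use the following general facts about $X=X_P$.
\begin{enumerate}
\item[(C1)] The group $A_k(X)$ is generated by the classes $[V(E)]$ with $\dim E=k$. The relations are generated by
\[
\sum_{E\text{ a facet of }F} n_E(m)\,[V(E)]=0,
\]
where $\dim F=k+1$, the vector $m$ runs over a basis of the lattice parallel to $F$, and $n_E$ is the primitive inner normal of $E$ in $F$ \cite[Proposition 1.1]{FS97}. Every effective class is a nonnegative combination of the $[V(E)]$ \cite[Corollary to Theorem 1]{FMSS95}.
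\item[(C2)] The natural maps $A_\bl(X)\otimes A_\bl(X)\to A_\bl(X\times X)$ and $A^k(X)\to\Hom(A_k(X),\Z)$ are isomorphisms. The product in the operational Chow ring $A^\bl(X)$ is dual to the pushforward $\delta_*$ along the diagonal \cite[Theorems 2--4]{FMSS95}.
\item[(C3)] If $X$ has an affine paving, then the cell closures span $A_\bl(X)$, and over $\C$ the cycle class map $A_\bl(X)\to H_\bl(X)$ is an isomorphism \cite[Examples 1.9.1 and 19.1.11]{Ful98}.
\end{enumerate}

\subsection{\texorpdfstring{The Hopf algebras $\nsym$ and $\qsym$}{The Hopf algebras NSym and QSym}}\label{sec:hopf}
A \textbf{word of size $d\ge1$} is an element $a\in\{0,1,*\}^{d-1}$, and $\eps$ is the only word of size $0$. A word is \textbf{binary} if it has no star. The word $a*b$ is the concatenation of $a$ and $b$ with a star between them, and $\eps*a=a*\eps=a$. To read the word of a ribbon, number its boxes from southwest to northeast. Put $a_i=0$ if box $i+1$ is immediately to the right of box $i$, put $a_i=1$ if it is immediately above, and put $a_i=*$ otherwise.

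The following can be found in \cite{GKLLRT95} or \cite[Chapter 5]{GR20}. The Hopf algebra $\nsym$ is the free associative ring on generators $S_n$ of degree $n\ge1$, with $\Delta S_n=\sum_{i+j=n}S_i\otimes S_j$ and $S_0=1$. Its degree $d$ part has a basis $\{R_t\}$ indexed by the binary words of size $d$, with
\[
S_n=R_{0^{n-1}},\qquad R_sR_t=R_{s0t}+R_{s1t}\quad(s,t\ne\eps).
\]
The graded dual of $\nsym$ is $\qsym$, and $\{F_t\}$ is the basis dual to $\{R_t\}$.

For any word $a$, the \textbf{generalized ribbon function} $R_a$ is the sum of the $R_t$ over all ways of replacing the stars of $a$ by $0$ or $1$. Thus $R_{a*b}=R_aR_b$. In particular, the $R_c$ for words $c$ without the letter $1$ are the monomials in the $S_n$, so they also form a basis of $\nsym$.

\section{Fence polytopes}

\subsection{Faces}
\begin{Df}
The \textbf{fence polytope} of a word $a$ of size $d$ is
\[
P(a)=\{x\in[0,1]^d\mid x_i\ge x_{i+1}\text{ if }a_i=0,\ \ x_i\le x_{i+1}\text{ if }a_i=1\}.
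\]
\end{Df}
It has dimension $d$, and $P(a*b)=P(a)\times P(b)$.

\begin{Lm}\label{lm:faces}
Let $F$ be a face of $P(a)$. Let $y_1,\dots,y_k$ be the distinct nonconstant functions among $x_1|_F,\dots,x_d|_F$, in order of first appearance. Then each \textbf{block} $B_j=\{i\mid x_i|_F=y_j\}$ is an interval, and the constant coordinates equal $0$ or $1$. The map $y=(y_1,\dots,y_k)$ is a lattice isomorphism from $F$ onto $P(\ove F)$ for a unique word $\ove F$ of size $k$.
\end{Lm}
\begin{proof}
The affine hull of $F$ is cut out by equations of the forms $x_i=x_{i+1}$, $x_i=0$ and $x_i=1$. Those of the first form divide $\{1,\dots,d\}$ into intervals, and the others fix the common value on some of these intervals. The remaining intervals are the blocks, and the $y_j$ are lattice coordinates on the affine hull. Apart from $0\le y_j\le1$, the only defining inequalities that survive are those comparing two blocks which abut. They define a fence polytope.
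\end{proof}

In particular, the vertices of $P(a)$ are its $0/1$ points. Put $X_a=X_{P(a)}$. The lemma gives a \textbf{face embedding} $\iota_F\colon X_{\ove F}\to X_a$ with image $V(F)$. A face $E\subseteq F$ has the same list of distinct nonconstant coordinates whether we view it in $P(a)$ or in $P(\ove F)$. Hence $\ove E$ is unambiguous, and composites of face embeddings are face embeddings.

\begin{Lm}\label{lm:common}
For any words $b_1,\dots,b_N$ there is a binary word $s$ such that each $b_i$ is the word of a face of $P(s)$.
\end{Lm}
\begin{proof}
Each $b_i$ is the word of a face of the product $P(b_1*\dots*b_N)$. Let $s$ be obtained from $b_1*\dots*b_N$ by replacing every star by $01$. Each replacement inserts a new coordinate which is required to be at most its two neighbors. The face on which the new coordinates vanish has word $b_1*\dots*b_N$.
\end{proof}

\subsection{Richardson varieties}\label{sec:richardson}
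The Richardson variety $\Omega_\lambda^\mu\subseteq\Gr(r,n)$ of a skew shape $\lambda/\mu$ is irreducible and normal of dimension $|\lambda/\mu|$ \cite{BL03}. The Pl\"ucker coordinates that do not vanish on it are indexed by the partitions $\nu$ with $\mu\subseteq\nu\subseteq\lambda$. Their weights under the diagonal torus $T$ are the indicator vectors $e_\nu\in\Z^n$ of the vertical steps in the boundary path of $\nu$. Adding to $\nu$ a box on the $c$-th diagonal adds $e_{c+1}-e_c$ to $e_\nu$.

Suppose that $\lambda/\mu$ is a ribbon with word $a$. Its boxes lie on distinct diagonals $c_1<\dots<c_d$, and the vertices of $P(a)$ are the indicator vectors of the shapes $\nu/\mu$. Hence
\begin{equation}\label{eq:moment}
x\longmapsto e_\mu+\sum_i x_i(e_{c_i+1}-e_{c_i})
\end{equation}
is a lattice isomorphism from $P(a)$ onto the weight polytope of a general point of $\Omega_\lambda^\mu$. The differences of the vertices generate $\Z^d$, since boxes can be added one at a time. So the $T$-orbit of a general point has dimension $d$ and is dense, and normality gives $\Omega_\lambda^\mu\cong X_a$. No other Richardson variety in the Grassmannian is toric; see Appendix~\ref{sec:appendix}.

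\begin{Rmk}
In \cite{GLL26}, the ribbon of a face is defined by deleting those coordinates of $\R^n$ which are constant on it. By \eqref{eq:moment}, each maximal run $y_j,\dots,y_l$ of abutting blocks leaves the coordinates $-y_j,\ y_j-y_{j+1},\ \dots,\ y_{l-1}-y_l,\ y_l$, up to additive constants. This is \eqref{eq:moment} for the word $\ove F$. So $\ove F$ has the same meaning in both papers, and face embeddings are the maps called slither morphisms there.
\end{Rmk}

\section{Homology}

\subsection{An affine paving}\label{sec:paving}
Fix a binary word $s$ of size $d\ge1$. Put $w=w_1\cdots w_d=1s$, and give every point the extra coordinate $x_0=0$. Then
\begin{equation}\label{eq:between}
P(s)=\{x\in\R^d\mid x_i\text{ lies weakly between }x_{i-1}\text{ and }w_i\text{ for }1\le i\le d\}.
\end{equation}
The vertices are the $0/1$ vectors $p$ with $p_i\in\{p_{i-1},w_i\}$ for all $i$. Let
\[
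v(x)=\sum_{i=1}^d 2^{d-i}(2w_i-1)x_i .
\]
Of two vertices, the one with the larger value of $v$ is the one that agrees with $w$ at the first position where they differ. For a vertex $p$, define
\[
J(p)=\{i\mid p_i=w_i\text{ and }p_1,\dots,p_i\text{ are not all zero}\},\qquad
P_p=\{x\in P(s)\mid x_i=x_{i-1}\text{ for all }i\notin J(p)\}.
\]
Then $P_p$ is a face containing $p$. If $p\neq0$, the letters of $w$ in the positions $J(p)$ spell a word beginning with $1$, which we write as $1\,t(p)$. Put $t(0)=\eps$.

\begin{Prop}\label{prop:paving}
Let $p$ range over the vertices of $P(s)$.
\begin{enumerate}
\item On a face $E\ni p$, the functional $v$ is maximized at $p$ if and only if $E\subseteq P_p$.
\item The face $P_p$ has word $t(p)$ and is smooth at $p$.
\item The map $p\mapsto t(p)$ is a bijection onto $\{t\mid t\le s\}$.
\end{enumerate}
\end{Prop}
\begin{proof}
Write $J=J(p)=\{j_1<\dots<j_k\}$.

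(1) Any other vertex of $P_p$ first differs from $p$ at a position in $J$, where $p$ agrees with $w$. So $p$ maximizes $v$ on $P_p$.

Conversely, suppose that $E$ has a vertex $q\notin P_p$. Take the least $i\notin J$ with $q_i\ne q_{i-1}$, so that $q_{i-1}\ne q_i=w_i$. If $p_1=\dots=p_i=0$, then $q_{i-1}=0$ by minimality of $i$. Otherwise $p_i\ne w_i$, because $i\notin J$. In both cases $q_{i-1}=p_i=p_{i-1}$. Therefore every pair of consecutive coordinates of
\[
p'=(p_1,\dots,p_{i-1},q_i,\dots,q_d)
\]
equals the corresponding pair of $p$ or of $q$. Each equation or inequality defining $E$ involves only one such pair, so $p'\in E$. Since $p'$ first differs from $p$ at $i$, and $p'_i=w_i$, we have $v(p')>v(p)$.

(2) The case $p=0$ is trivial. Otherwise $P_p$ has coordinates $y_l=x_{j_l}$, subject only to the condition that $y_l$ lies between $y_{l-1}$ and $w_{j_l}$, where $y_0=0$. By \eqref{eq:between} this is $P(t(p))$, and $p$ becomes its vertex $u=1\,t(p)$. Put $z_l=y_l$ if $u_l=0$ and $z_l=1-y_l$ if $u_l=1$. The inequalities that are tight at $u$ read $z_l\ge z_{l+1}\ge\dots\ge z_{l'}\ge0$, with one chain for each maximal constant run $u_l=\dots=u_{l'}$. They define a cone spanned by a lattice basis.

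(3) Put $j_{k+1}=d+1$. The vertex $p$ is determined by $J$: it is $0$ before $j_1$, and it equals $w_{j_l}$ on $[j_l,j_{l+1})$. It follows that a nonempty set $J$ comes from a vertex exactly when $w_{j_1}=1$ and, for each $l$, the letter $w_{j_l}$ does not occur strictly between positions $j_l$ and $j_{l+1}$. The second condition says that $J$ is the rightmost occurrence of the word that it spells. Every subword of $w$ has exactly one rightmost occurrence, and $1t\le 1s$ if and only if $t\le s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
By Proposition~\ref{prop:paving} and Section~\ref{sec:toric}, the \BB cell of $p$ is the chart of $V(P_p)$ at $p$, this chart is an affine space, and the cells are indexed by the $t\le s$. By Section~\ref{sec:richardson}, an arbitrary toric Richardson variety is a product of varieties $X_s$. For the sum of the functionals of the factors, the cells are products of affine spaces.
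\end{proof}

\subsection{Homological relations}\label{sec:relations}
As $t$ ranges over the binary words of size $k$, the polytopes $P(t)$ are the closed regions into which the hyperplanes $x_i=x_{i+1}$ cut $[0,1]^k$. So $R_t\mapsto\mathbf 1_{P(t)}$ embeds the degree $k$ part of $\nsym$ in the group of functions on $[0,1]^k$ modulo null sets. Under this embedding
\begin{equation}\label{eq:indicator}
R_a=\mathbf 1_{P(a)}\qquad\text{for every word $a$ of size $k$.}
\end{equation}

\begin{Prop}\label{prop:psi}
For every word $a$ there is a homomorphism $\psi_a\colon A_\bl(X_a)\to\nsym$ with $\psi_a[V(F)]=R_{\ove F}$ for all faces $F$. It satisfies $\psi_a\circ(\iota_F)_*=\psi_{\ove F}$.
\end{Prop}
\begin{proof}
We check the relations (C1). By Lemma~\ref{lm:faces} we may take $F=P(b)\subset\R^{k+1}$ and $m=e_j$. Let $\pr\colon\R^{k+1}\to\R^k$ forget the $j$-th coordinate. A facet $E$ with $n_E(e_j)\ne0$ spans one of the hyperplanes $x_j=0$, $x_j=1$ or $x_j=x_{j\pm1}$. Thus $n_E(e_j)=\pm1$, and the distinct nonconstant coordinates on $E$ are the $x_i$ with $i\ne j$. That is, $P(\ove E)=\pr(E)$. By \eqref{eq:indicator}, we must show that
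\[
\sum_{n_E(e_j)=1}\mathbf 1_{\pr(E)}=\sum_{n_E(e_j)=-1}\mathbf 1_{\pr(E)}
\]
almost everywhere. Both sides equal $\mathbf 1_{\pr(F)}$, since a general line in the direction $e_j$ which meets $F$ enters through exactly one facet and leaves through exactly one. The last assertion holds on generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
By (C3), the cycle class map is an isomorphism and the classes $[V(P_p)]$ span $A_\bl(X_s)$. By Proposition~\ref{prop:paving}, $\psi_s$ sends these classes bijectively to the linearly independent elements $R_t$ with $t\le s$. So they form a basis, and $\psi_s$ is an isomorphism onto the span of these $R_t$. Every $R_{\ove F}$ is a nonnegative combination of the $R_t$, and every $R_t$ with $t\le s$ is the image of the class of a subvariety. With (C1), this proves the claim about effective classes.
\end{proof}

\section{Cohomology}\label{sec:cohomology}

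\begin{Prop}\label{prop:coalgebra}
For every word $a$ we have $(\psi_a\otimes\psi_a)\circ\delta_*=\Delta\circ\psi_a$.
\end{Prop}
\begin{proof}
Let $D_a\colon A_\bl(X_a)\to\nsym\otimes\nsym$ be the difference of the two sides. Both $\psi$ and $\delta_*$ commute with face embeddings, so $D_a[V(F)]=D_{\ove F}[X_{\ove F}]$. It is therefore enough to show that $D_b[X_b]=0$ for every word $b$.

First let $c$ be a word without the letter $1$. The polytope $P(0^{n-1})$ is the unimodular simplex $1\ge x_1\ge\dots\ge x_n\ge0$, and its faces of dimension $i\geq1$ have word $0^{i-1}$. So $X_c$ is a product $\Pb^\alpha=\Pb^{\alpha_1}\times\dots\times\Pb^{\alpha_l}$, and $\psi_c$ sends the class of a product $\Pb^\beta$ of linear subspaces to $S_{\beta_1}\cdots S_{\beta_l}$. The classical formula
\[
\delta_*[\Pb^\alpha]=\sum_{\beta+\gamma=\alpha}[\Pb^\beta]\otimes[\Pb^\gamma]
\]
is then carried to the formula defining $\Delta(S_{\alpha_1}\cdots S_{\alpha_l})$. Hence $D_c[X_c]=0$.

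For general $b$, write $R_b=\sum_i m_iR_{c_i}$ with $m_i\in\Z$ and with words $c_i$ as above (Section~\ref{sec:hopf}). By Lemma~\ref{lm:common}, there is a binary word $s$ such that $P(s)$ has faces $E$ and $E_i$ with words $b$ and $c_i$. Since $\psi_s$ is injective, $[V(E)]=\sum_i m_i[V(E_i)]$ in $A_\bl(X_s)$. Applying $D_s$ gives $D_b[X_b]=\sum_i m_iD_{c_i}[X_{c_i}]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
By Proposition~\ref{prop:coalgebra} and (C2), the dual of $\psi_s$ is a graded ring homomorphism $\qsym\to A^\bl(X_s)$. By Theorem~\ref{thm:homology}, it sends the $F_t$ with $t\le s$ to the basis dual to the cell closures, and all other $F_u$ to zero. So it is surjective, and its kernel is spanned by the $F_u$ with $u\not\le s$.

Over $\C$, the group $H_\bl(X_s)$ is free, so $H^\bl(X_s)$ is its dual and the cup product is dual to $\delta_*$. The cycle class isomorphism commutes with pushforwards and exterior products. Its dual is therefore a ring isomorphism $H^\bl(X_s)\to A^\bl(X_s)$.
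\end{proof}

\section{The infinite quasisymmetric Grassmannian}\label{sec:infinite}

We now work over $\C$. As in \cite[\S7.1]{GLL26}, choose binary words $\eps=s(0),s(1),\dots$ and face embeddings $X_{s(i)}\to X_{s(i+1)}$ such that every binary word is a subword of some $s(i)$. Let $Q_\infty=\varinjlim X_{s(i)}$. We compare it with a topological group that does not depend on these choices.

\subsection{The construction}
Let $G$ be the free product of copies of the circle group $S^1$, one for each $x\in(0,1)$. Write $[x,\theta]$ for the element $\theta$ of the copy indexed by $x$, and put $[0,\theta]=[1,\theta]=1$. Define
\[
\pi_k\colon[0,1]^k\times(S^1)^k\to G,\qquad \pi_k(x,\theta)=[x_1,\theta_1]\cdots[x_k,\theta_k],
\]
and let $G_k$ be its image. For a binary word $t$ of size $k$, let $U_t=\operatorname{int}P(t)\times(S^1\setminus\{1\})^k$ and $C_t=\pi_k(U_t)$.

\begin{Lm}
The sets $C_t$ are the open cells of a CW structure on $G$, for which the maps $\pi_k$ are continuous and $G$ is a topological group.
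\end{Lm}
\begin{proof}
By uniqueness of reduced expressions in a free product, $\pi_k$ maps $\bigsqcup_tU_t$ bijectively onto $G_k\setminus G_{k-1}$. Suppose that $G_{k-1}$ has been made a CW complex with $\pi_{k-1}$ continuous. Map the $2k$-disk $P(t)\times[0,1]^k$ to $G_k$ by exponentiating the last $k$ coordinates and applying $\pi_k$. On each facet of the disk, one factor $[x_i,\theta_i]$ is trivial or two adjacent factors merge, so the map factors continuously through $\pi_{k-1}$. Topologize $G_k$ by attaching the disks to $G_{k-1}$ along these maps. Then $\pi_k$ is continuous, because its domain is a quotient of the disjoint union of the disks.

The maps $\pi_k$ and $\pi_k\times\pi_l$ are surjections of compact Hausdorff spaces onto $G_k$ and $G_k\times G_l$, hence quotient maps. So inversion is continuous on $G_k$ and multiplication is continuous on $G_k\times G_l$. Finally, $G\times G$ has the CW topology because $G$ has countably many cells \cite[Theorem A.6]{Hat02}.
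\end{proof}

Recall the polar description of a toric variety \cite[\S\S4.1--4.2]{Ful93}. The moment map
\[
z\longmapsto\sum_{m\in P\cap\Z^d}|\chi^m(z)|\,m\Big/\sum_{m\in P\cap\Z^d}|\chi^m(z)|
\]
is a homeomorphism from the nonnegative part of $X_P$ to $P$. The action of the compact torus then gives a quotient map $P\times(S^1)^d\to X_P$, compatible with faces and products. It identifies $(x,\theta)$ with $(x',\theta')$ exactly when $x=x'$ and $\chi^m(\theta)=\chi^m(\theta')$ for all lattice vectors $m$ parallel to the smallest face containing $x$.

In logarithmic coordinates $\xi$, the moment map is the gradient of $\log\sum_m e^{\langle m,\xi\rangle}$, whose Hessian is positive definite. So the complex orientation of $X_P$ corresponds to an orientation of $\R^d\times(S^1)^d$ which is independent of $P$. We use it to orient the cells $C_t$. All these cells have even dimension, so $G$ is simply connected and we may identify the group $H_\bl(G)$ with $\nsym$ by $[C_t]=R_t$.

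\begin{Prop}\label{prop:g}
For each word $a$ of size $d$, the map $\pi_d$ induces a continuous map $g_a\colon X_a\to G$. These maps satisfy
\[
g_a\circ\iota_F=g_{\ove F},\qquad g_{a*b}(z,z')=g_a(z)\,g_b(z'),\qquad (g_a)_*[V(F)]=R_{\ove F}.
\]
\end{Prop}
\begin{proof}
Let $F$ be a face with blocks $B_1,\dots,B_k$, and put $\theta_{B}=\prod_{i\in B}\theta_i$. For $x\in F$, Lemma~\ref{lm:faces} gives
\[
\pi_d(x,\theta)=\pi_k\bigl(y(x),(\theta_{B_1},\dots,\theta_{B_k})\bigr).
\]
The indicator vectors of the blocks are a basis of the lattice parallel to $F$. Hence $\pi_d$ descends to $X_a$ and the first identity holds. The second is clear from the definition of $\pi_d$.

For the third we may assume that $F=P(a)$. Let $t$ be binary of size $d$. The preimage $g_a^{-1}(C_t)$ is empty unless $P(t)\subseteq P(a)$. In that case it is the open subset $U_t$ of the dense torus, which maps to $C_t$ by an orientation-preserving homeomorphism. So $(g_a)_*[X_a]=\sum_{P(t)\subseteq P(a)}R_t=R_a$.
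\end{proof}

\subsection{Homology and cohomology}
We use two classical theorems. By Whitehead's theorem, a homology isomorphism between simply connected spaces of CW homotopy type is a homotopy equivalence \cite[Corollary 4.33]{Hat02}. By the theorems of James and Bott--Samelson, the free topological monoid $JY$ on a connected pointed countable CW complex $Y$ is equivalent to $\Omega\Sigma Y$ as an $H$-space, and $H_\bl(JY)$ is the tensor algebra on the reduced homology of $Y$ whenever the latter is free; see \cite{Jam55} and \cite[Proposition 3C.8 and Theorem 4J.1]{Hat02}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By Proposition~\ref{prop:g}, $(g_s)_*=\psi_s$, and the Pontryagin product of $R_s=(g_s)_*[X_s]$ and $R_t=(g_t)_*[X_t]$ is $(g_{s*t})_*[X_{s*t}]=R_sR_t$. By Proposition~\ref{prop:coalgebra}, the coproduct of $R_s$ in $H_\bl(G)$ is $\Delta R_s$. So $H_\bl(G)=\nsym$ as Hopf algebras, and dually $H^\bl(G)=\qsym$.

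The maps $g_{s(i)}$ glue to a pointed map $g\colon Q_\infty\to G$. It is an isomorphism on homology by Theorem~\ref{thm:homology}, since $H_\bl(Q_\infty)=\varinjlim H_\bl(X_{s(i)})$. Projective toric varieties are simply connected \cite[\S3.2]{Ful93}, and hence so is $Q_\infty$. Pairs of projective varieties can be triangulated \cite{Loj64}, so the face embeddings are cofibrations. Thus $Q_\infty$ is well-pointed and is homotopy equivalent to their mapping telescope, which has CW homotopy type. By Whitehead's theorem, $g$ has a pointed homotopy inverse $h$. The multiplication $(z,z')\mapsto h(g(z)g(z'))$ makes $Q_\infty$ an $H$-group equivalent to $G$.

Finally, view $\C\Pb^\infty$ as the union of the $X_{0^{n-1}}=\Pb^n$ along face embeddings. The maps $g_{0^{n-1}}$ glue to a pointed map $\C\Pb^\infty\to G$ sending $[\Pb^n]$ to $S_n$. It extends to a continuous homomorphism $J\C\Pb^\infty\to G$, which is an isomorphism on homology because $\nsym$ is free on the $S_n$. Both spaces are CW complexes with only even cells, so this homomorphism is a homotopy equivalence. Hence $Q_\infty\simeq G\simeq J\C\Pb^\infty\simeq\Omega\Sigma\C\Pb^\infty$ as $H$-groups.
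\end{proof}

\begin{Rmk}
This multiplication agrees with the one in \cite{GLL26}. Indeed, let $\iota\colon X_{s(i)*s(j)}\to X_{s(l)}\subset Q_\infty$ be any face embedding. On $X_{s(i)}\times X_{s(j)}$ our multiplication equals $h\circ g_{s(i)*s(j)}=h\circ g\circ\iota$, which is homotopic to $\iota$. That is the property by which the multiplication is defined there, up to weak homotopy.
\end{Rmk}

\appendix
\section{Toric Richardson varieties have ribbon shape}\label{sec:appendix}

The following fact is used only to know that Theorem~\ref{thm:paving} has no further cases. The argument is adapted from \cite[Appendix B]{GLL26}.

\begin{Prop}
If $X=\Omega_\lambda^\mu$ is a toric variety for some torus $T'$, then $\lambda/\mu$ is a ribbon.
\end{Prop}
\begin{proof}
Every line bundle on a toric variety can be made equivariant. So $T$ and $T'$ both act through the linear algebraic group of projective transformations that preserve $X$ in the embedding by $|\mathcal O(1)|$. A torus acting faithfully on $X$ has dimension at most $\dim X$, so $T'$ is a maximal torus of this group. After conjugating $T'$, we may assume that $T$ acts through it.

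Suppose that $\lambda/\mu$ contains a $2\times2$ square. Let $\nu'$ be the smallest partition containing $\mu$ and the square, and let $\nu$ be $\nu'$ with the square removed. The boundary paths of $\nu$ and $\nu'$ differ in a set $B$ of four steps. Let $A$ be the set of their common vertical steps. Then $X$ contains
\[
Y=\Omega_{\nu'}^{\nu}=\{L\mid \Bbbk^A\subseteq L\subseteq\Bbbk^{A\cup B}\}\cong\Gr(2,4).
\]
This is a connected component of the fixed locus of the subtorus of $T$ whose entries in the positions $B$ are equal. So $Y$ is $T'$-stable, and hence toric. The Chow ring of a smooth projective toric variety is generated in degree one \cite[\S5.2]{Ful93}, whereas $A^1(Y)$ has rank $1$ and $A^2(Y)$ has rank $2$. This is a contradiction.
\end{proof}

\begin{thebibliography}{GKLLRT95}

\bibitem[BR08]{BR08} A. Baker and B. Richter, \emph{Quasisymmetric functions from a topological point of view}, Math. Scand. \textbf{103} (2008), 208--242.

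\bibitem[BGST26]{BGST26} N. Bergeron, L. Gagnon, H. Spink, and V. Tewari, \emph{The quasisymmetric Grassmannian}, arXiv:2604.24903.

\bibitem[BL03]{BL03} M. Brion and V. Lakshmibai, \emph{A geometric approach to standard monomial theory}, Represent. Theory \textbf{7} (2003), 651--680.

\bibitem[Car84]{Car84} G. Carlsson, \emph{A simplicial group construction for balanced products}, Topology \textbf{23} (1984), 85--89.

\bibitem[Ful93]{Ful93} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FMSS95]{FMSS95} W. Fulton, R. MacPherson, F. Sottile, and B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995), 181--193.

\bibitem[FS97]{FS97} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric varieties}, Topology \textbf{36} (1997), 335--353. Numbering as in arXiv:alg-geom/9403002.

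\bibitem[GW13]{GW13} M. Gao and J. Wu, \emph{Simplicial monoid actions and the associated universal simplicial monoid construction}, arXiv:1303.3718.

\bibitem[GKLLRT95]{GKLLRT95} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem[GLL26]{GLL26} T. Gonzales, T. Le, and C. Lowen, \emph{A quasisymmetric analog of Grassmannian Schubert varieties}, arXiv:2609.30257.

\bibitem[GR20]{GR20} D. Grinberg and V. Reiner, \emph{Hopf algebras in combinatorics}, arXiv:1409.8356.

\bibitem[Hat02]{Hat02} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[Jam55]{Jam55} I. M. James, \emph{Reduced product spaces}, Ann. of Math. (2) \textbf{62} (1955), 170--197.

\bibitem[KMR18]{KMR18} K. Knauer, L. Mart\'inez-Sandoval, and J. L. Ram\'irez Alfons\'in, \emph{On lattice path matroid polytopes: integer points and Ehrhart polynomial}, Discrete Comput. Geom. \textbf{60} (2018), 698--719.

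\bibitem[LMPS20]{LMPS20} E. Lee, M. Masuda, S. Park, and J. Song, \emph{Poincar\'e polynomials of generic torus orbit closures in Schubert varieties}, arXiv:2002.05855.

\bibitem[Loj64]{Loj64} S. \L ojasiewicz, \emph{Triangulation of semi-analytic sets}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 449--474.

\bibitem[MNT13]{MNT13} F. Menous, J.-C. Novelli, and J.-Y. Thibon, \emph{Mould calculus, polyhedral cones, and characters of combinatorial Hopf algebras}, Adv. in Appl. Math. \textbf{51} (2013); arXiv:1109.1634.

\bibitem[Mos22]{Mos22} J. Mostovoy, \emph{Pre-crossed modules and rack homology}, arXiv:2210.02708.

\bibitem[Sta86]{Sta86} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\end{thebibliography}

\end{document}
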